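\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\sysh}{sysh}
\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\pisys}{sys\pi}
\DeclareMathOperator{\cat}{cat_{LS}}
\DeclareMathOperator{\syscat}{cat_{sys}}
\DeclareMathOperator{\fox}{cat_1}

\newcommand{\G}{\mathcal G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Null covers and the two categories]{Null covers,
Lusternik--Schnirelmann category and systolic category of
$3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C23; Secondary 55M30, 57K30}
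\keywords{Lusternik--Schnirelmann category, null cover, systole,
systolic category}

\begin{abstract}
We give a short proof of the theorem of Katz and Rudyak that the
systolic category of a closed $3$-manifold, orientable or not, equals
its Lusternik--Schnirelmann category, the common value being
determined by the fundamental group. We compare each category directly
with the number of $\pi_1$-trivial open sets needed to cover the
manifold. The argument also shows that, in any dimension, if one
category equals the dimension then so does the other. All systolic
inequalities involved are proved in the text. No obstruction theory,
category weight or structure theory of $3$-manifolds is used.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

M.~Katz and Y.~Rudyak \cite{KR1} defined the systolic category
$\syscat M$ of a closed manifold and compared it with the
Lusternik--Schnirelmann category $\cat M$. Their main result
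\cite[Corollary~6.2]{KR1}, completed for non-orientable manifolds in
\cite{KR2}, says that every closed $3$-manifold satisfies
\[
\syscat M=\cat M=
\begin{cases}
1&\text{if $\pi_1(M)$ is trivial,}\\
2&\text{if $\pi_1(M)$ is free and nontrivial,}\\
3&\text{if $\pi_1(M)$ is not free.}
\end{cases}
\]
It rests on the fact that an $n$-manifold has $\syscat M=n$ exactly
when $\cat M=n$ \cite[Theorem~4.4]{KR1}. We give short proofs of both
statements, in Theorems~\ref{three} and~\ref{max}.

The known proof passes through essential manifolds. Berstein's theorem
\cite{Be} links these to $\cat$ by obstruction theory. Gromov's
inequality \cite{Gr} and Babenko's converse \cite{Ba} link them to
$\syscat$. The value of $\cat$ in dimension~$3$ is taken from
G\'omez-Larra\~naga and Gonz\'alez-Acu\~na \cite{GG}, who use the
structure theory of $3$-manifolds. Some of these ingredients have since
been simplified. The lower bound in \cite{GG} follows from Stallings'
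theorem, duality and category weight \cite{DKR1}. Gromov's inequality
has short proofs by minimal separating sets, due to Papasoglu \cite{Pa}
and Nabutovsky \cite{Na} following Guth \cite{Gu}, and a discrete
version due to Avvakumov, Balitskiy, Hubard and Karasev \cite{ABHK}.

We bypass essential manifolds and work only with open covers. Let
$\fox M$ be the least $k$ such that $M$ is covered by $k+1$ open sets
whose loops are contractible in $M$. This invariant is due to Fox
\cite{Fo}, and appears in \cite{GG}. We prove that
\begin{itemize}
\item $\cat M\le (n+\fox M)/2$, by sorting the simplices of a colored
triangulation;
\item if $\fox M<n$ then $\syscat M<n$, by stretching a metric along a
partition of unity;
\item if $\fox M=n$ then $\syscat M=n$, by counting the points of a
net;
\item if $n=3$ and $\pi_1(M)$ is not free then $\fox M=3$, by
Poincar\'e duality.
\end{itemize}
These facts, and an inequality for systoles of dimension and
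codimension one, give the theorem.

The largest saving comes from the first item, which replaces both
Berstein's theorem and the description of $3$-manifolds with free
fundamental group. The inequality is Dranishnikov's \cite{Dr}, whose
proof uses Kolmogorov--Ostrand multiple covers and the Borel
construction. Our two-paragraph proof appears to be new. The other steps
shorten known arguments, which are credited where they occur. Our
systolic constants are not the best known, but their values do not
affect the category.

We use the following textbook material: triangulations, classifying
spaces, Poincar\'e duality with local coefficients, the dimension and
cup-length bounds for $\cat$, smoothing of Lipschitz maps, and the
coarea formula. Beyond this we quote one result, Stallings' theorem on
groups of cohomological dimension one. As in \cite{DKR1}, it serves only
to recognize a free group. It is not needed for Theorem~\ref{max}.

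Throughout, $M$ is a closed connected smooth manifold of dimension
$n\ge2$, possibly non-orientable, with fundamental group $\pi$ and
universal cover $\wt M$.

\section{Systoles and categories}

We recall the definitions of \cite{KR1}. Fix a Riemannian metric $\G$
on $M$. Write $\pisys_1(\G)$ for the infimum of lengths of
non-contractible loops. For $A=\Z$ or $\Z_2$, write $\sysh_k(\G,A)$ for
the infimum of volumes of Lipschitz $k$-cycles that are nonzero in
$H_k(M;A)$. If $\ell(\alpha)$ is the infimum of volumes of cycles in an
integral class $\alpha$, then $\|\alpha\|=\lim_m \ell(m\alpha)/m$
extends to a norm on $H_k(M;\R)$, the stable norm. Its infimum over
integral classes of infinite order is $\stsys_k(\G)$. An empty infimum
is $\infty$.

The systole $\sys_k(\G)$ is the least of these invariants in dimension
$k$. A homologically nontrivial loop is non-contractible, so
\[
\sys_1=\min\{\pisys_1,\stsys_1\}.
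\]

\begin{definition}
The number $\syscat M$ is the largest $d$ for which there are positive
integers $k_1,\dots,k_d$ with sum $n$, and a constant $C(M)$, such that
every metric on $M$ satisfies
\[
\sys_{k_1}(\G)\cdots\sys_{k_d}(\G)\le C(M)\vol_n(\G).
\]
\end{definition}

Since $\sys_n\le\vol_n$, we have $1\le\syscat M\le n$. The value is $n$
exactly when $\sys_1^n/\vol_n$ is bounded over all metrics.

\begin{definition}
A subset of $M$ is \emph{null} if every loop in it is contractible in
$M$. It may be empty or disconnected. The number $\fox M$,
respectively $\cat M$, is the least $k$ such that $M$ is covered by
$k+1$ open sets that are null, respectively contractible in $M$.
\end{definition}

Subsets of null sets are null, and so are disjoint unions of open null
sets. A set contractible in $M$ is null. Together with the dimension
bound \cite{CLOT}, this gives
\begin{equation}\label{obvious}
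\fox M\le\cat M\le n.
\end{equation}

\section{Null covers and colored triangulations}

\begin{prop}[cf.\ \cite{Dr}]\label{color}
We have $\cat M\le (n+\fox M)/2$.
\end{prop}

\begin{proof}
Let $U_0,\dots,U_k$ be an open cover by null sets. Triangulate $M$ so
finely that the closed star of each vertex lies in some $U_i$, and
color the vertex with one such $i$. For a simplex $\sigma$, let
$c(\sigma)$ be the set of colors of its vertices, and put
\[
h(\sigma)=\dim\sigma+|c(\sigma)|-1\in\{0,\dots,n+k\}.
\]
If $\sigma$ is a proper face of $\tau$, then $h(\tau)\ge h(\sigma)+1$,
and equality forces $c(\sigma)=c(\tau)$.

For each integer $j$ with $0\le j\le(n+k)/2$, let $\Gamma_j$ be the full
subcomplex of the barycentric subdivision spanned by the barycenters of
the simplices with $h\in\{2j,2j+1\}$. By the last observation,
$\Gamma_j$ is a graph and $c$ is constant on each of its components. A
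component with $i\in c$ lies in a union of simplices having a vertex of
color $i$, hence in $U_i$. Thus $\Gamma_j$ is null. A null graph is
contractible in $M$, since its components are homotopy equivalent to
wedges of circles and $M$ is connected. The union of the open stars of
the vertices of $\Gamma_j$ in the subdivision deformation retracts to
$\Gamma_j$, so it too is contractible in $M$. These
$\lfloor(n+k)/2\rfloor+1$ open sets cover $M$.
\end{proof}

\section{Null covers and stretched metrics}

The metrics below are of the pullback type used in \cite{Ba, KR1, DKR2};
see \cite{BS} for the use of open covers in such constructions. We take
a simplex as the target, which makes the metrics smooth and explicit.

\begin{prop}\label{stretch}
If $\fox M<n$, then $\syscat M<n$.
\end{prop}

\begin{proof}
Let $U_1,\dots,U_n$ be an open cover by null sets, and let
$\varphi_1,\dots,\varphi_n$ be a smooth partition of unity with
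$\operatorname{supp}\varphi_i\subset U_i$. Fix a metric $\G$, and for
$t\ge1$ set
\[
\G_t=\G+t^2\,(d\varphi_1^2+\dots+d\varphi_n^2).
\]
Since $\sum d\varphi_i=0$, the added quadratic form has rank at most
$n-1$. Hence $\vol_n(\G_t)=O(t^{n-1})$.

With respect to $\G_t$ we have $|d\varphi_i|\le 1/t$. At the initial
point of any loop, some $\varphi_i$ is at least $1/n$. If the loop is
shorter than $t/n$, then $\varphi_i$ stays positive along it, so the
loop lies in $U_i$. Therefore $\pisys_1(\G_t)\ge t/n$.

A closed $1$-form $\omega$ has a primitive $u_i$ on each null set
$U_i$. It is therefore cohomologous to
\[
\omega-d\Big(\sum\varphi_iu_i\Big)=-\sum u_i\,d\varphi_i .
\]
Each $u_i$ is bounded on $\operatorname{supp}\varphi_i$, so this form
has $\G_t$-norm at most $K/t$, with $K$ independent of $t$. Choose one
$K>0$ that serves for a basis of $H^1(M;\Z)$. A class
$\alpha\in H_1(M;\Z)$ of infinite order pairs to a nonzero integer with
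some basis element, so every cycle in $m\alpha$ has length at least
$mt/K$. Therefore $\stsys_1(\G_t)\ge t/K$.

It follows that $\sys_1(\G_t)^n/\vol_n(\G_t)$ is unbounded.
\end{proof}

\section{Nets and the maximal value of the categories}

We now prove Gromov's inequality \cite{Gr} in the form we need. The
exchange step is that of \cite{ABHK}, a discrete form of the one in
\cite{Gu,Pa}. Nets were used to pass from discrete to Riemannian
inequalities in \cite{CHM}. Here we run the exchange on the net itself,
so that no simplicial complex has to be built or compared with $M$.

\begin{prop}\label{count}
If $\fox M=n$, then every metric on $M$ satisfies
\[
\pisys_1^n\le\frac{8^n\,n!}{\omega_n}\,\vol_n,
\]
where $\omega_n$ is the volume of the Euclidean unit ball.
\end{prop}

\begin{proof}
Put $s=\pisys_1$. Then $0<s<\infty$, as $M$ is compact and not simply
connected. Open balls of radius $s/2$ are null. Indeed, cut a loop in
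such a ball into small arcs and join their ends to the center by
minimizing geodesics. This expresses the loop, up to homotopy, as a
product of loops shorter than~$s$.

Fix an integer $r\ge1$ and put $\delta=s/(4r)$. Let $V\subset M$ be a
maximal set with pairwise distances at least $\delta$. For $A\subset V$,
let $U(A)$ be the union of the open $\delta$-balls centered in $A$. Thus
$U(V)=M$. Starting with $V_0=V$, choose $A_k\subset V_k$ of greatest
cardinality such that $U(A_k)$ is null, and put
$V_{k+1}=V_k\setminus A_k$. The sets $U(A_0),\dots,U(A_{n-1})$ cannot
cover $M$, so there is a point $x\in V_n$. Set
\[
B_i=\{v\in V: d(x,v)\le 2i\delta\},\qquad N(k,i)=|V_k\cap B_i|.
\]

Let $0\le k<n$ and $1\le i\le r$. The sets $U(A_k\setminus B_i)$ and
$U(V_k\cap B_{i-1})$ are disjoint. Both are null, the second because it
lies within distance $(2i-1)\delta<s/2$ of $x$. Hence
$(A_k\setminus B_i)\cup(V_k\cap B_{i-1})$ was a candidate for $A_k$, and
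so $|A_k\cap B_i|\ge N(k,i-1)$. Adding $N(k+1,i)$ to both sides gives
\[
N(k,i)\ge N(k,i-1)+N(k+1,i).
\]
The point $x$ shows that $N(k,0)\ge1$ and $N(n,i)\ge1$. By Pascal's
rule, $N(k,i)\ge\binom{n-k+i}{i}$, whence $|V|\ge N(0,r)\ge r^n/n!$.

The open balls of radius $\delta/2$ about the points of $V$ are
disjoint. As $r\to\infty$, each has volume
$(1+o(1))\,\omega_n(\delta/2)^n$, uniformly by compactness. Thus
\[
\vol_n\ge(1+o(1))\,\frac{r^n}{n!}\,\omega_n\Big(\frac{s}{8r}\Big)^n,
\]
and we let $r\to\infty$.
\end{proof}

\begin{theorem}\label{max}
The conditions $\cat M=n$, $\syscat M=n$ and $\fox M=n$ are equivalent.
\end{theorem}

\begin{proof}
If $\fox M=n$, then both categories equal $n$, by \eqref{obvious} and
Proposition~\ref{count}. If $\fox M<n$, then both are less than $n$, by
Propositions~\ref{color} and~\ref{stretch}.
\end{proof}

\begin{remark}
On a surface both categories lie in $\{1,2\}$, so Theorem~\ref{max} also
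gives their equality in dimension~$2$.
\end{remark}

\section{Systoles of dimension and codimension one}

An inequality of the following kind is proved in \cite{Gr} for
orientable manifolds, and in \cite{KR2} in general, with the optimal
constant. We keep the coarea step of \cite{KR2}. In place of harmonic
forms and the duality between comass and stable norm, we use two
classical devices: Hermite's projection along a shortest vector, and
McShane's extension formula.

\begin{prop}\label{codim}
If $b=b_1(M)\ge1$, then every metric on $M$ satisfies
\[
\stsys_1(\G)\,\sysh_{n-1}(\G,\Z_2)\le 2^b\vol_n(\G).
\]
In particular, $\syscat M\ge2$.
\end{prop}

\begin{proof}
Let $L\subset H_1(M;\R)$ be the integral lattice. Let $v$ be a shortest
nonzero vector of $L$ for the stable norm, so that $s=\|v\|=\stsys_1$.
For $w\in L\setminus\Z v$ and $\tau\in\R$, rounding $\tau$ to the
nearest integer shows that $\|w+\tau v\|\ge s/2$. Thus the nonzero
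vectors of the lattice $L/\Z v$ have quotient norm at least $s/2$. After
$b-1$ such projections we obtain an epimorphism $\xi\colon L\to\Z$ with
\[
|\xi(w)|\le\lambda\|w\|,\qquad\text{where }\lambda=2^{b-1}/s.
\]

View $\xi$ as a homomorphism on $\pi$, and fix $y\in\wt M$. The stable
norm of the class of a loop is at most its length, so
$|\xi(\gamma)|\le\lambda\,d(y,\gamma y)$ for all $\gamma\in\pi$. Hence
the function
\[
F(x)=\inf_{\gamma\in\pi}\big(\xi(\gamma)+\lambda\,d(x,\gamma y)\big)
\]
on $\wt M$ is at least $-\lambda\,d(x,y)$, and so is finite. It is
$\lambda$-Lipschitz and satisfies $F(\gamma x)=F(x)+\xi(\gamma)$. It
thus descends to a $\lambda$-Lipschitz map $M\to\R/\Z$ inducing $\xi$.
Smoothing gives a homotopic smooth map $f$ with $|df|\le2\lambda$.

Every regular fiber of $f$ has odd intersection number with a loop on
which $\xi=1$, so it is nonzero in $H_{n-1}(M;\Z_2)$. By Sard's theorem
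and the coarea formula,
\[
\sysh_{n-1}(\G,\Z_2)\le\int_{\R/\Z}\vol_{n-1}f^{-1}(t)\,dt
=\int_M|df|\le2\lambda\vol_n(\G).\qedhere
\]
\end{proof}

\begin{remark}
If $M$ is orientable, the regular fibers are integral cycles of infinite
order. The same bound then holds for $\stsys_{n-1}$, which is the
systole used in \cite{KR1}.
\end{remark}

\section{The two categories in dimension 3}

We quote the following result of group theory. Its hypothesis is
equivalent to cohomological dimension at most one
\cite[Chapter~VIII, \S2]{Br}. The trivial group counts as free.

\begin{theorem}[Stallings \cite{St}]\label{stallings}
A finitely generated group $\pi$ such that $H^2(\pi;A)=0$ for every
$\Z[\pi]$-module $A$ is free.
\end{theorem}

The next statement is due to \cite{GG}. The idea of deriving such
statements from Theorem~\ref{stallings} and Poincar\'e duality is taken
from \cite{DKR1}. We apply duality to a free module, where it amounts to
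$H_1(\wt M)=0$, and so need neither products nor category weight.

\begin{prop}\label{free}
If $n=3$ and $\fox M\le2$, then $\pi$ is free.
\end{prop}

\begin{proof}
Let $U_0,U_1,U_2$ be an open cover by null sets. Cover $\wt M$ by the
components of their preimages, each labeled by its index $i$, and let
$N$ be the nerve of this cover. Components with the same label are
disjoint, so $\dim N\le2$ and the vertices of a simplex have distinct
labels. As the $U_i$ are null, $\pi$ permutes the vertices of $N$
freely. It preserves labels, so it acts freely on $N$. A partition of
unity subordinate to $\{U_i\}$ lifts to give an equivariant map
$\wt M\to N$. Hence the classifying map $u\colon M\to K(\pi,1)$ factors
up to homotopy as
\[
M\xrightarrow{\ f\ }X\longrightarrow K(\pi,1),\qquad
X=N/\pi,\quad\dim X\le2.
\]

Let $A$ be a $\Z[\pi]$-module, and write it as a quotient of a free
module $P$. Twisting $P$ by the orientation character of $M$ gives
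another free module $P'$. By Poincar\'e duality,
\[
H^2(M;P)\cong H_1(M;P')\cong\bigoplus H_1(\wt M;\Z)=0.
\]
Since $\dim X\le2$, the map $H^2(X;P)\to H^2(X;A)$ is onto. By
naturality, $f^*$ vanishes on $H^2(X;A)$, and so $u^*$ vanishes on
$H^2(\pi;A)$. But $u^*$ is injective in degree $2$, because $K(\pi,1)$
can be obtained from $M$ by attaching cells of dimension at least $3$.
Thus $H^2(\pi;A)=0$, and Theorem~\ref{stallings} applies.
\end{proof}

\begin{theorem}\label{three}
Let $M$ be a closed connected $3$-manifold, orientable or not. Then
$\cat M=\syscat M$. The common value is $1$ if $\pi$ is trivial, $2$ if
$\pi$ is free and nontrivial, and $3$ if $\pi$ is not free.
\end{theorem}

\begin{proof}
If $\pi$ is not free, then $\fox M=3$ by Proposition~\ref{free}, and
both categories equal $3$ by Theorem~\ref{max}.

If $\pi$ is free and nontrivial, map $M$ to a wedge of circles so as to
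induce an isomorphism of fundamental groups. A small neighborhood of the
vertex and the complement of the vertex pull back to a cover of $M$ by
two open null sets. By Theorem~\ref{max}, both categories are at most
$2$. Since $b_1(M)\ge1$, Proposition~\ref{codim} gives $\syscat M\ge2$.
By duality, a nonzero class in $H^1(M;\Z_2)$ has nonzero product with
some class in $H^2(M;\Z_2)$, so $\cat M\ge2$.

If $\pi$ is trivial, then $\fox M=0$, so $\cat M\le3/2$ by
Proposition~\ref{color}. As $M$ is not contractible, $\cat M=1$. By
duality the homology of $M$ vanishes in degrees $1$ and $2$. Hence
$\sys_1=\sys_2=\infty$ for every metric, and $\syscat M=1$.
\end{proof}

\end{document}
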